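\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=0.5ex}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Rig}{\mathsf{Rig}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\RMod}{\mathsf{RMod}}
\newcommand{\Sym}{\operatorname{\mathsf{Sym}}}
\newcommand{\Bim}{\mathsf{Bim}}
\newcommand{\OpdBim}{\mathsf{Opd}_{\mathsf{Bim}}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\Env}{\mathsf{Env}}
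\newcommand{\id}{\mathrm{id}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\ra}{^{\mathsf r}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Operadic 2-rigs and projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symmetric 2-rigs, operads, bimodules, projective objects, dualizable categories.}
\subjclass[2020]{18M60, 18N70, 18N10, 18M05}

\begin{abstract}
Anel, Fiore and Gambino embedded operads and their bimodules into symmetric 2-rigs. We characterise the image: a 2-rig comes from an operad if and only if it is a presheaf category and is projective with respect to symmetric monoidal localisations. Over any presentably symmetric monoidal $\infty$-category, we show that the projective 2-rigs are the Eilenberg--Moore objects of monads on symmetric algebras of dualizable modules. The operadic ones are those whose cotangent module at the initial point is a presheaf category. Examples over commutative rings and over spectra show that the cotangent module cannot in general be replaced by the underlying category.
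\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

A symmetric 2-rig is a presentable category with a symmetric tensor product that distributes over colimits. A coloured operad $P$ has a classifying 2-rig $\Psh(\Env(P))$, whose morphisms into another 2-rig are the $P$-algebras there. Anel, Fiore and Gambino call such 2-rigs \emph{operadic}. Building on~\cite{GJ}, they prove that the bicategory $\OpdBim$ of operads and bimodules is biequivalent to the full sub-bicategory of operadic 2-rigs, and that the latter is the closure of the free 2-rigs under Eilenberg--Moore objects \cite[Theorems A and B]{AFG}. They also treat enriched operads, and expect an extension to $\infty$-operads.

These theorems specify the image of $\OpdBim$ through presentations. Zetto \cite[Theorems A and B]{Zetto} gives a criterion for enriched $\infty$-operads, in the line of Getzler~\cite{Getzler}, Kaufmann--Ward~\cite{KW} and Batanin--Kock--Weber~\cite{BKW}. It asks for a generating family of objects satisfying a hereditary condition, and thus recognises the colours of an operad once they have been found.

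Our aim is to describe the image by properties that do not mention colours. The starting point is the familiar fact that lax monoidal functors preserve algebras for operads, so that such algebras lift along monoidal localisations. We show that this lifting property alone forces a 2-rig to come from an operad whose colours form a dualizable category, and that this category is a cotangent space.

\subsection{Main results}

Fix a presentably symmetric monoidal $\infty$-category $V$. We call presentable $V$-module categories \emph{modules}, and commutative algebras in them \emph{rigs}. For $V=\Set$ the rigs are the 2-rigs of~\cite{AFG}, and for an ordinary category $V$ they are the $V$-rigs of that paper. A \emph{presheaf module} is a category of presheaves on a small $V$-enriched category.

A morphism of rigs $S\to T$ is a \emph{localisation} if its right adjoint functor is fully faithful. A rig $R$ is \emph{projective} if every morphism $R\to T$ lifts, up to isomorphism, along every localisation $S\to T$. A \emph{point} of $R$ is a morphism $R\to V$, and the \emph{cotangent module} at a point classifies its lifts to square-zero extensions $V\oplus N$. We shall see that a projective rig has an initial point.

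\begin{thmintro}[see Theorem~\ref{thm:main}]\label{A}
For every $V$, the $(\infty,2)$-category of $V$-enriched operads and bimodules embeds fully faithfully into that of rigs. Its image consists exactly of the projective rigs whose cotangent module at the initial point is a presheaf module.
\end{thmintro}

The embedding follows formally from the argument of~\cite{AFG} and the foundations in~\cite{Zetto,Blom}. The new part is the description of the image, which we deduce from a classification of all projective rigs.

\begin{thmintro}[see Theorem~\ref{thm:projective}]\label{B}
For every $V$, the following conditions on a rig $R$ are equivalent:
\begin{enumerate}
\item $R$ is projective;
\item $R$ is a retract of an operadic rig;
\item $R$ is the Eilenberg--Moore object of a monad on the symmetric algebra $\Sym C$ of a dualizable module $C$.
\end{enumerate}
One can take for $C$ the cotangent module at the initial point. In particular, the projective rigs are the closure of the free rigs under Eilenberg--Moore objects and retracts.
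\end{thmintro}

The difficulty is that a retraction of an operadic rig is given by bimodules, and need not respect colours. We replace it by a coreflection, and then show by induction on arity that a coreflective subrig is generated by its linear part.

In the unenriched setting the cotangent module can be dropped from the criterion. The same holds over pointed bases for operads without constants.

\begin{thmintro}[see Theorem~\ref{thm:presheaf}]\label{C}
Over sets or spaces, a rig is operadic if and only if it is projective and its underlying category is a presheaf category. Over a pointed base, a rig whose category of points has a zero object is operadic if and only if it is projective and is a presheaf module.
\end{thmintro}

It is natural to hope that the first statement holds over every base. This is false for the most familiar linear bases.

\begin{thmintro}[see Theorems~\ref{thm:ring} and~\ref{thm:spectra}]\label{D}
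Let $V$ be the ordinary category of modules over a nonzero commutative ring, or the $\infty$-category of module spectra over a nonzero connective commutative ring spectrum. Then there is a projective rig which is a presheaf module and is not operadic.
\end{thmintro}

The formal part of our argument has precedents in two-dimensional monad theory. Projective rigs are analogous to the lax-flexible algebras of \v{S}t\v{e}p\'an~\cite{Stepan}, and our covers by operadic rigs are versions of the lax morphism classifiers of~\cite{BKP,Hermida}. The square-zero extension $\Set\oplus\Set$ appears in~\cite{AFG2}, and a theory of K\"ahler differentials for 2-rigs is announced in~\cite{AFG}.

\subsection{Outline of the paper}

Section~\ref{sec:background} collects background and constructs the embedding. Section~\ref{sec:projective} exhibits projective rigs as coreflective subrigs of operadic ones, and Section~\ref{sec:cotangent} determines the structure of such subrigs. Theorems~\ref{A}, \ref{B} and~\ref{C} are proved in Section~\ref{sec:operadic}, and Theorem~\ref{D} in Section~\ref{sec:linear}.

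\section{Background}\label{sec:background}

\subsection{Conventions}

From now on, `category' means $\infty$-category and `2-category' means $(\infty,2)$-category. We write $\Spc$ for the category of spaces and $\Map$ for mapping spaces. If $V$ is an ordinary category, then so is every module, and the reader may use bicategories and replace geometric realisations by reflexive coequalisers. Sets are small. Submodules and subrigs are full, presentable, and closed under colimits and the action of $V$.

\subsection{Modules and rigs}

We write $\Mod$ for the 2-category of modules and cocontinuous $V$-linear functors, and $\Rig$ for the 2-category of rigs and cocontinuous $V$-linear symmetric monoidal functors. A morphism $f$ in either has a right adjoint functor $f\ra$. We call $f$ a \emph{left adjoint morphism} if it has a right adjoint in the 2-category concerned. We use the following standard facts; see \cite[Sections 3 and 5]{AFG}, \cite[Appendix A]{Zetto} and~\cite{HA}.

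\begin{enumerate}[label=(F\arabic*)]
\item\label{F:sym} Small sums of modules are products of the underlying categories, and the inclusion of a summand is left adjoint in $\Mod$ to the projection. The forgetful 2-functor $\Rig\to\Mod$ has a left adjoint
\[
\Sym C=\bigoplus_{n\geq 0}\Sym^n C,\qquad \Sym^nC=(C^{\otimes n})_{h\Sigma_n}.
\]
For $n\geq1$, the products $c_1\otimes\dots\otimes c_n$ generate $\Sym^nC$ under colimits. For a set $A$, the \emph{free rig} $\Sym V^A$ consists of the $V$-valued presheaves on the free symmetric monoidal groupoid on $A$, with Day convolution.

\item\label{F:sifted} The hom-categories of $\Mod$ have small colimits and those of $\Rig$ have sifted colimits. These are computed pointwise and preserved by composition in each variable. A 2-cell is invertible if its components are.

\item\label{F:adj} A morphism $f$ is a left adjoint morphism if and only if $f\ra$ is cocontinuous and its canonical lax $V$-linear structure is strong, as well as its lax monoidal structure in the case of rigs.

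\item\label{F:em} Every monad $P$ on a rig $X$ has an Eilenberg--Moore object $X^P$ in $\Rig$, whose underlying category is the category of $P$-algebras in $X$.

\item\label{F:lift} Let $P$ be an algebra in a monoidal category $\mathcal E$, and let $L$ be an $\mathcal E$-linear functor between categories with an $\mathcal E$-action. If $L$ has a right adjoint, then the adjunction lifts to the categories of $P$-modules, compatibly with the forgetful functors \cite[Example 7.3.2.8 and Remark 7.3.2.13]{HA}.
\end{enumerate}

An object $x$ of a module $N$ is \emph{atomic} if $-\otimes x\colon V\to N$ is a left adjoint morphism. For any $x$ we denote the right adjoint functor by $\Hom(x,-)$. Left adjoint morphisms preserve atomic objects. A module is a presheaf module if and only if it is generated, under colimits and the action of $V$, by a set of atomic objects. It is then the module of presheaves on the $V$-category that they span. Presheaf modules and their retracts are dualizable for the tensor product of $\Mod$. See \cite[Section 1]{Ramzi} for these statements.

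\subsection{Monadic morphisms}

A morphism $f$ of modules or rigs is \emph{monadic} if it is a left adjoint morphism and $f\ra$ is conservative. The second condition means that the image of $f$ generates the target under colimits. Monadic morphisms compose, and $\Sym$ preserves them by~\ref{F:sym}. The presheaf modules are the modules that are monadic over some $V^A$.

\begin{lem}\label{lem:monadic}
Let $f\colon X\to Y$ and $g\colon Y\to Z$ be morphisms of modules or of rigs.
\begin{enumerate}
\item If $f$ is a left adjoint morphism and $Y'$ is the closure of its image under colimits, then $Y'$ is a submodule, respectively a subrig, and $X\to Y'$ is monadic.
\item Suppose that $f$ is monadic. If $gf$ is a left adjoint morphism, or is monadic, then so is $g$.
\item Suppose that $f$ is a monadic morphism of rigs, with monad $P=f\ra f$. Then $Y\simeq X^P$, and composition with $f$ identifies $\Rig(Y,T)$ with the category of right $P$-modules in $\Rig(X,T)$, naturally in $T$.
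\end{enumerate}
\end{lem}

\begin{proof}
In (i), the closure properties hold because tensor products distribute over colimits, and the right adjoint of $X\to Y'$ is the restriction of $f\ra$. In (ii), we have $(gf)\ra=f\ra g\ra$, where $f\ra$ is a conservative morphism. Hence conservativity and the conditions of~\ref{F:adj} pass from $(gf)\ra$ to $g\ra$. In (iii), the functor $-\circ f$ has the left adjoint $-\circ f\ra$. It is conservative because the image of $f$ generates, and it preserves geometric realisations by~\ref{F:sifted}. Apply the monadicity theorem \cite[Theorem 4.7.3.5]{HA} to $f\ra$ and to $-\circ f$.
\end{proof}

\subsection{Operads and bimodules}

As in~\cite{AFG,Zetto}, an \emph{operad} with set of colours $A$ is a monad $P$ on $\Sym V^A$ in $\Rig$. A rig is \emph{operadic} if it is of the form $(\Sym V^A)^P$, that is, monadic over a free rig. For $V=\Set$ and $V=\Spc$ these are the rigs $\Psh(\Env(P))$ associated with ordinary operads and with Lurie's $\infty$-operads, by \cite[Section 4]{AFG} and \cite[Section 5]{Zetto}.

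Let $\mathcal K$ be a full sub-2-category of $\Rig$. By~\ref{F:sifted}, there is a Morita 2-category $\Bim(\mathcal K)$ of monads in $\mathcal K$ and bimodules, composed by the bar construction. It is constructed in~\cite{GJ} for bicategories; in general it is the horizontal 2-category of the Morita double category of~\cite{Blom}. It is a full sub-2-category of $\Bim(\Rig)$, and taking identity monads gives a fully faithful 2-functor $\Rig\to\Bim(\Rig)$. By definition, $\OpdBim$ is $\Bim(\mathcal K)$ for $\mathcal K$ the free rigs.

\begin{prop}\label{prop:bim}
The assignment $(X,P)\mapsto X^P$ extends to a fully faithful 2-functor $\Bim(\mathcal K)\to\Rig$. Its image is the closure of $\mathcal K$ under Eilenberg--Moore objects.
\end{prop}

\begin{proof}
We follow \cite[Section 2.4]{AFG}. The morphism $f\colon X\to X^P$ is a right $P$-module, hence a morphism $(X,P)\to(X^P,\id)$ in $\Bim(\Rig)$. On hom-categories into $(T,Q)$, composition with $f$ is obtained from the equivalence of Lemma~\ref{lem:monadic}(iii) by passing to left $Q$-modules. So $f$ is invertible in $\Bim(\Rig)$, and $\Rig\to\Bim(\Rig)$ is an equivalence. Restrict its inverse to $\Bim(\mathcal K)$. The image is closed under Eilenberg--Moore objects since monadic morphisms compose.
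\end{proof}

\section{Projective rigs}\label{sec:projective}

\subsection{Lifting along localisations}

\begin{defn}
A morphism of rigs $L\colon S\to T$ is a \emph{localisation} if $L\ra$ is fully faithful. A rig $R$ is \emph{projective} if $L\circ-\colon\Rig(R,S)\to\Rig(R,T)$ is essentially surjective for every localisation $L$.
\end{defn}

Retracts of projective rigs are clearly projective.

\begin{prop}\label{prop:lifting}
If $R$ is monadic over $\Sym C$ for a dualizable module $C$, then $R$ is projective. In particular, operadic rigs are projective.
\end{prop}

\begin{proof}
Let $L\colon S\to T$ be a localisation. The functor $\Rig(\Sym C,S)\to\Rig(\Sym C,T)$ identifies with $C^\vee\otimes L$. The module $T$ is obtained from $S$ by universally inverting a set of arrows $z$. By the tensor--hom adjunction, $C^\vee\otimes T$ is obtained from $C^\vee\otimes S$ by inverting the arrows $\xi\otimes z$, with $\xi$ in a generating set of $C^\vee$. Thus $C^\vee\otimes L$ has a fully faithful right adjoint. By Lemma~\ref{lem:monadic}(iii) and~\ref{F:lift}, so does $\Rig(R,S)\to\Rig(R,T)$, which is therefore essentially surjective.
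\end{proof}

\subsection{Operadic covers}

The next lemma constructs the rig of an endomorphism operad. We denote the generators of $\Sym V^A$ by the elements of $A$.

\begin{lem}\label{lem:end}
Let $(t_a)_{a\in A}$ be a set of objects of a rig $T$. The corresponding morphism $f\colon\Sym V^A\to T$ factors as
\[
\Sym V^A\xrightarrow{\ g\ }R'\xrightarrow{\ \ell\ }T,
\]
where $g$ is monadic and the unit $ga\to\ell\ra\ell ga$ is invertible for every $a\in A$.
\end{lem}

\begin{proof}
Put $X=\Sym V^A$. The monoidal category $\Rig(X,X)\simeq X^A$ acts on the right on $\Rig(X,T)\simeq T^A$, and $f\circ-\colon X^A\to T^A$ has the right adjoint $(f\ra)^A$. Hence $f$ has an endomorphism object $P$, with $Pa=f\ra fa$. By \cite[Section 4.7.1]{HA}, $P$ is a monad and $f$ is a right $P$-module, whose action at $a$ is the counit $ff\ra fa\to fa$. Lemma~\ref{lem:monadic}(iii) gives the factorisation through $R'=X^P$.

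Applying $g\ra$ to the unit at $ga$ gives an arrow $Pa=g\ra ga\to f\ra fa$. Its transpose under $f\dashv f\ra$ is the image under $\ell$ of the counit $gg\ra ga\to ga$, which is the action at $a$. So this arrow is the identity of $f\ra fa$. Since $g\ra$ is conservative, the unit is invertible.
\end{proof}

\begin{prop}\label{prop:cover}
For every rig $R$ there is a localisation $\ell\colon R'\to R$ with $R'$ operadic. If $R$ is projective, then $\ell$ can be chosen to have a fully faithful left adjoint in $\Rig$.
\end{prop}

\begin{proof}
Choose a regular cardinal $\kappa$ such that $V$ and $R$ are $\kappa$-compactly generated, the unit $V\to R$ preserves $\kappa$-compact objects, and the $\kappa$-compact objects of $R$ are closed under tensor products. Apply Lemma~\ref{lem:end} to a set $A$ of representatives of the $\kappa$-compact objects of $R$.

The objects $v\otimes a_1\otimes\dots\otimes a_n$, with $v$ a $\kappa$-compact object of $V$, are $\kappa$-compact generators of $\Sym V^A$, and $f$ sends them to $\kappa$-compact objects. Hence $f\ra=g\ra\ell\ra$ preserves $\kappa$-filtered colimits. So does $\ell\ra$, since $g\ra$ is cocontinuous and conservative. By the lemma and a triangle identity, the counit $\ell\ell\ra\to\id$ is invertible on $\kappa$-compact objects. It is therefore invertible, and $\ell$ is a localisation.

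By Lemma~\ref{lem:monadic}(iii) and~\ref{F:lift}, the functor $\ell\circ-\colon\Rig(R',R')\to\Rig(R',R)$ has a right adjoint. The unit at $\id_{R'}$ has as underlying family the arrows $ga\to\ell\ra\ell ga$, so it is invertible. Consequently
\[
\Map(x,\id_{R'})\simeq\Map(\ell x,\ell)\qquad\text{for every }x\in\Rig(R',R').
\]
Thus $\id_{R'}$ is terminal in the fibre $\mathcal F$ of this functor over $\ell$.

Now let $R$ be projective. The category $\mathcal S$ of sections of $\ell$, that is, the fibre of $\Rig(R,R')\to\Rig(R,R)$ over $\id_R$, has an object $s_0$. We improve it by splitting an idempotent, as in an argument of Par\'e \cite[Exercise IV.1.4]{MacLane}. The functors $s\mapsto s\ell$ and $x\mapsto xs_0$ make $\mathcal S$ a retract of $\mathcal F$. Hence there is a natural transformation from $\id_{\mathcal S}$ to the constant functor at $s_0$. It exhibits the terminal presheaf on $\mathcal S$ as a retract of $\Map(-,s_0)$. By~\ref{F:sifted}, $\mathcal S$ has filtered colimits, so it is idempotent complete. It therefore has a terminal object $\alpha$.

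Let $\varphi\colon\ell\alpha\simeq\id_R$ be the structural isomorphism, and let $\varepsilon\colon\alpha\ell\to\id_{R'}$ be the unique arrow in $\mathcal F$. Then $\ell\varepsilon\simeq\varphi\ell$. Both $\varepsilon\alpha$ and $\alpha\varphi$ are arrows $\alpha\ell\alpha\to\alpha$ in $\mathcal S$, so they agree. These are the triangle identities for an adjunction $\alpha\dashv\ell$ with invertible unit $\varphi^{-1}$.
\end{proof}

\section{Cotangent modules}\label{sec:cotangent}

\subsection{Colourings}

\begin{defn}
A \emph{colouring} of a rig $R$ is a submodule $C\subseteq R$ such that the induced morphism $\sigma\colon\Sym C\to R$ is monadic.
\end{defn}

Given a colouring, we write $\tau\colon R\to\Sym C$ for the right adjoint of $\sigma$ and $\tau_n\colon R\to\Sym^nC$ for its components. The morphism of modules $\tau_1$ is right adjoint to the inclusion of $C$. The morphism of rigs $\tau_0\colon R\to V$ is right adjoint to the unit $u\colon V\to R$. So $-\circ\tau_0$ is left adjoint to $-\circ u\colon\Rig(R,V)\to\Rig(V,V)\simeq *$, which means that $\tau_0$ is the initial point of $R$. One may think of $\tau$ as the Taylor expansion at this point.

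\begin{lem}\label{lem:colouring}
A rig is operadic if and only if it has a colouring which is a presheaf module.
\end{lem}

\begin{proof}
Let $\Sym V^A\to R$ be monadic. Its restriction to $V^A$ is a left adjoint morphism of modules. By Lemma~\ref{lem:monadic}(i), the image of this restriction generates a submodule $C$ which is monadic over $V^A$. Then $\Sym V^A\to\Sym C$ is monadic, and $C$ is a colouring by Lemma~\ref{lem:monadic}(ii). Conversely, if a colouring $C$ is monadic over $V^A$, then $\Sym V^A\to\Sym C\to R$ is monadic.
\end{proof}

\subsection{Leading terms}

A \emph{connected graded rig} is a commutative algebra $(S_n)_{n\geq0}$ in graded modules with $S_0=V$. We identify it with the rig $S=\bigoplus_nS_n$ and put $S_+=\bigoplus_{n\geq1}S_n$. The projection $S\to V$ is a morphism of rigs. For a functor $y$ with values in $S$, we write $y_n$ and $y_+$ for its components in $S_n$ and $S_+$. The examples we need are $\Sym N$ and its truncation $V\oplus N$ to degrees $0$ and $1$, the \emph{square-zero extension} by a module $N$.

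\begin{defn}
For a point $x$ of a rig $R$, let $\Der_x(R,N)$ be the fibre of $\Rig(R,V\oplus N)\to\Rig(R,V)$ over $x$. The \emph{cotangent module} of $R$ at $x$ is a module $T^*_xR$ with an equivalence $\Mod(T^*_xR,N)\simeq\Der_x(R,N)$ natural in $N$.
\end{defn}

For the rest of this subsection, fix a colouring $C$ of a rig $R$ and a connected graded rig $S$. A morphism of modules $w\colon C\to S_+$ extends to a morphism of rigs $\tilde w\colon\Sym C\to S$. It sends $\Sym^0C$ into $S_0$ and $\Sym^mC$ into degrees at least $m$. Its component $\Sym^mC\to S_m$ is
\begin{equation}\label{eq:leading}
\Sym^mC\xrightarrow{\ \Sym^m(w_1)\ }\Sym^mS_1\xrightarrow{\ \otimes\ }S_m.
\end{equation}
Indeed, the 2-cell $w_1\to w$ induces a comparison between these two functors, and it is invertible on products $c_1\otimes\dots\otimes c_m$.

Let $\mathcal X(S)\subseteq\Rig(R,S)$ be the full subcategory of morphisms $y$ such that $y_0$ is the initial point.

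\begin{lem}\label{lem:graded}
There is an adjunction
\[
F\colon\Mod(C,S_+)\rightleftarrows\mathcal X(S)\colon U,\qquad Fw=\tilde w\tau,\qquad Uy=y_+|_C.
\]
The category $\mathcal X(S)$ is closed under geometric realisations, and $U$ preserves them and is conservative. The unit $w\to UFw$ is invertible in degree one.
\end{lem}

\begin{proof}
Compose the adjunction $\Mod(C,S_+)\rightleftarrows\Mod(C,S)\simeq\Rig(\Sym C,S)$ with the adjunction $(-\circ\tau)\dashv(-\circ\sigma)$. The left adjoint takes values in $\mathcal X(S)$, since $(\tilde w\tau)_0=\tau_0$. A colimit of initial objects is initial, so the statements on realisations follow from~\ref{F:sifted}.

An arrow of $\mathcal X(S)$ is invertible in degree zero. If $U$ inverts it, then it is invertible on $C$, and hence on $R$. Finally, by~\eqref{eq:leading}, the unit in degree one at $c\in C$ is the image under $w_1$ of the unit $c\to\tau_1c$. This is invertible because $C$ is full in $R$.
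\end{proof}

\begin{prop}\label{prop:cotangent}
A colouring of $R$ is a cotangent module of $R$ at its initial point.
\end{prop}

\begin{proof}
For $S=V\oplus N$ we have $\mathcal X(S)\simeq\Der_{\tau_0}(R,N)$ and $S_+=S_1=N$. The adjunction of Lemma~\ref{lem:graded} then has an invertible unit and a conservative right adjoint. So $F$ is an equivalence, and it is natural in $N$.
\end{proof}

\begin{lem}\label{lem:leading}
Let $y\in\mathcal X(S)$, let $n\geq1$, and let $h$ be an arrow of $R$. Suppose that $\tau_mh$ is invertible for $1\leq m<n$, and that $\Sym^n(y_1|_C)$ inverts $\tau_nh$. Then $y_nh$ is invertible.
\end{lem}

\begin{proof}
Suppose first that $y=Fw$, so that $y_1|_C\simeq w_1$. Then
\[
y_nh\simeq\coprod_{m=1}^n\tilde w_n(\tau_mh).
\]
The terms with $m<n$ are invertible by the first hypothesis. The last term is invertible by the second hypothesis and~\eqref{eq:leading}.

In general, the augmented simplicial object $(FU)^{\bullet+1}y\to y$ becomes split after applying $U$. By Lemma~\ref{lem:graded} it is a colimit diagram. Its terms are of the form $Fw$ with $w=(UF)^jUy$, and $w_1\simeq y_1|_C$ by the same lemma. The first case applies to each term, so $y_nh$ is a colimit of invertible arrows.
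\end{proof}

\subsection{Coreflective subrigs}

We come to the main step of the proof.

\begin{thm}\label{thm:coreflective}
Let $C'$ be a colouring of a rig $R'$, and let $R\subseteq R'$ be a subrig whose inclusion is a left adjoint morphism of rigs. Then $C=C'\cap R$ is a colouring of $R$ and a retract of the module $C'$.
\end{thm}

\begin{proof}
Write $\sigma'\dashv\tau'$ for the adjunction of $C'$. Let $e\colon R'\to R'$ be the coreflection onto $R$, with counit $\varepsilon$. Let $d=\tau'_1\colon R'\to R'$ be the coreflection onto $C'$, with counit $\delta$. The unit $V\to R'$ factors through $R$, so $\tau'_0e\simeq\tau'_0$. Hence Lemma~\ref{lem:leading} applies to the morphism of rigs
\[
y=\tau'e\colon R'\longrightarrow\Sym C'.
\]
For $n=1$ it says that $de$ inverts every arrow inverted by $d$. In particular, $de\delta$ is invertible.

We first show that $C$ is coreflective. Put $q=de$, and let $\theta\colon q\to\id$ be the composite $\varepsilon\cdot\delta e\simeq\delta\cdot d\varepsilon$. Then $q\theta\simeq de\varepsilon\cdot de\delta e$ is invertible. Naturality gives
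\[
d\delta e\cdot d\varepsilon de\ \simeq\ d\varepsilon e\cdot de\delta e\ \colon\ dede\longrightarrow de.
\]
Since $d\delta e$, $d\varepsilon e$ and $de\delta e$ are invertible, so is $d\varepsilon de$. Hence $\theta q\simeq\delta de\cdot d\varepsilon de$ is invertible too. By the dual of \cite[Proposition 5.2.7.4]{HTT}, $q$ is a coreflection onto the objects $x$ for which $\theta_x$ is invertible.

These objects include those of $C$. Conversely, if $\theta_x$ is invertible, then $x\simeq dex$ lies in $C'$, and $x$ is a retract of $ex$ and so lies in $R$. Thus $q$ is the coreflection onto $C$. As $q$ and $\theta$ belong to $\Mod$, the inclusion $\iota\colon C\to C'$ has a right adjoint $\rho$ in $\Mod$, with $\rho\iota\simeq\id$ and $\iota\rho\simeq y_1|_{C'}$.

The morphism $\sigma'\Sym(\iota)$ has the right adjoint $\Sym(\rho)\tau'$ in $\Rig$, and it takes values in $R$. So $\sigma\colon\Sym C\to R$ is a left adjoint morphism, with right adjoint $\tau=\Sym(\rho)\tau'|_R$.

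It remains to show that $\tau$ is conservative. Let $h$ be an arrow of $R$ with $\tau h$ invertible. Then $\tau'_0h=\tau_0h$ is invertible. Let $n\geq1$, and assume that $\tau'_mh$ is invertible for $m<n$. The functor $\Sym^n(\iota\rho)$ inverts $\tau'_nh$, since $\Sym^n(\rho)$ does. By Lemma~\ref{lem:leading}, $y_nh=\tau'_neh$ is invertible. But $eh\simeq h$, so $\tau'_nh$ is invertible. By induction $\tau'h$ is invertible, and hence so is $h$.
\end{proof}

\section{Operadic rigs}\label{sec:operadic}

\subsection{Classification and recognition}

\begin{thm}\label{thm:projective}
The following conditions on a rig $R$ are equivalent:
\begin{enumerate}
\item $R$ is projective;
\item $R$ is a retract of an operadic rig;
\item $R$ is monadic over $\Sym C$ for some dualizable module $C$;
\item $R$ has an initial point $o$, the cotangent module $T^*_oR$ exists and is dualizable, and $R$ is monadic over $\Sym T^*_oR$.
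\end{enumerate}
The projective rigs are the closure of the free rigs under Eilenberg--Moore objects and retracts. They span a 2-category equivalent to $\Bim(\mathcal K)$, where $\mathcal K$ consists of the symmetric algebras of dualizable modules.
\end{thm}

\begin{proof}
Assume (i). By Proposition~\ref{prop:cover}, $R$ is a subrig of an operadic rig $R'$ whose inclusion is a left adjoint morphism. This gives (ii). By Lemma~\ref{lem:colouring}, $R'$ is coloured by a presheaf module. By Theorem~\ref{thm:coreflective}, $R$ is coloured by a retract of this module, which is dualizable. Proposition~\ref{prop:cotangent} now gives (iv). Clearly (iv) implies (iii), and each of (ii) and (iii) implies (i) by Proposition~\ref{prop:lifting}.

Projective rigs are closed under retracts, and under Eilenberg--Moore objects by (iii). By (ii), they are all obtained from free rigs by these operations. The last statement follows from (iii) and Proposition~\ref{prop:bim}.
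\end{proof}

\begin{thm}\label{thm:main}
A rig is operadic if and only if it is projective and its cotangent module at the initial point is a presheaf module. The full sub-2-category of $\Rig$ on these rigs is equivalent to $\OpdBim$, and is the closure of the free rigs under Eilenberg--Moore objects.
\end{thm}

\begin{proof}
Operadic rigs are projective. The preceding proof shows that a projective rig has a colouring, and every colouring is equivalent to the cotangent module at the initial point by Proposition~\ref{prop:cotangent}. The first statement thus follows from Lemma~\ref{lem:colouring}, and the second from Proposition~\ref{prop:bim}.
\end{proof}

\subsection{Rigs of presheaves}

We call $V$ \emph{set-like} if the functor $\Gamma=\Map(\unit,-)\colon V\to\Spc$ is strong monoidal, preserves small coproducts, and sends every colimit cocone to a family of maps that is jointly surjective on $\pi_0$. Examples are sets, simplicial sets, spaces and small $\infty$-categories, with their cartesian products.

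\begin{lem}\label{lem:atomic}
Let $V$ be set-like, and let $R'$ be a rig coloured by a presheaf module $C'$.
\begin{enumerate}
\item For atomic objects $c_1,\dots,c_n$ of $C'$ and objects $y_1,\dots,y_m$ of $R'$, the tensor product gives an equivalence
\[
\coprod_{\phi\colon\{1,\dots,n\}\to\{1,\dots,m\}}\ \prod_{j=1}^m\Map\Big(\bigotimes_{\phi(i)=j}c_i,\,y_j\Big)\ \simeq\ \Map\Big(\bigotimes_ic_i,\,\bigotimes_jy_j\Big).
\]
\item Every atomic object of $R'$ is a finite tensor product of atomic objects of $C'$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the hereditary condition of~\cite{KW,Zetto}. The $c_i$ define a left adjoint morphism $V^n\to C'$, and hence a left adjoint morphism $\Sym V^n\to R'$. Its right adjoint sends $y$ to the presheaf $(i_1,\dots,i_k)\mapsto\Hom(c_{i_1}\otimes\dots\otimes c_{i_k},y)$ and is strong monoidal for Day convolution. Evaluate its monoidal constraint at the word $(1,\dots,n)$ and apply $\Gamma$. We call $\phi$ the \emph{shape} of an arrow in the corresponding summand. The shape of a composite is the composite of the shapes.

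For (ii), call a finite tensor product of atomic objects of $C'$ a \emph{word}, and let $x$ be atomic. Consider the objects $y$ such that every arrow $x\to y$ factors through a word. They include $v\otimes c$ for $v\in V$ and $c$ a word, because $\Map(x,v\otimes c)\simeq\Gamma(v)\times\Map(x,c)$. They are closed under colimits, by the surjectivity condition on $\Gamma$. So they exhaust $R'$, and $x$ is a retract of a word $c_1\otimes\dots\otimes c_n$.

Choose $n$ minimal, and let $\phi$ be the shape of the resulting idempotent. The idempotent factors through the product of the $c_j$ with $j$ in the image of $\phi$. By minimality $\phi$ is surjective, and since $\phi^2=\phi$ it is the identity. By (i), the monoid $\prod_i\Map(c_i,c_i)$ is the union of the components of identity shape in the endomorphism monoid of the word. The coherent idempotent is therefore a tensor product of coherent idempotents on the $c_i$. These split in $C'$, and retracts of atomic objects are atomic. Hence $x$ is a word.
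\end{proof}

\begin{thm}\label{thm:presheaf}
Suppose either that $V$ is set-like, or that $V$ is pointed and $\Rig(R,V)$ has a zero object. Then the rig $R$ is operadic if and only if it is projective and its underlying module is a presheaf module.
\end{thm}

\begin{proof}
An operadic rig is projective. It is a presheaf module because it is monadic over the presheaf module $\Sym V^A$. Conversely, let $R$ be projective and a presheaf module. As in the proof of Theorem~\ref{thm:projective}, choose $R'\supseteq R$ coloured by a presheaf module $C'$, with coreflection $\varepsilon\colon e\to\id$ in $\Rig$. Then $C=C'\cap R$ is a colouring of $R$.

Suppose that $V$ is set-like, and let $x$ be atomic in $R$. It is atomic in $R'$, so $x\simeq c_1\otimes\dots\otimes c_n$ with each $c_i$ atomic in $C'$. The arrow
\[
\varepsilon_x=\varepsilon_{c_1}\otimes\dots\otimes\varepsilon_{c_n}\colon ec_1\otimes\dots\otimes ec_n\longrightarrow c_1\otimes\dots\otimes c_n
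\]
is invertible. The equivalence in Lemma~\ref{lem:atomic}(i) is natural in the $y_j$, so the inverse of $\varepsilon_x$ has identity shape and provides a section of each $\varepsilon_{c_i}$. Thus $c_i$ is a retract of $ec_i$ and lies in $C$. Letting $x$ range over a set of atomic generators of $R$, we obtain a set $A$ of atomic objects of $C$ which generates $R$ as a rig. The composite $\Sym V^A\to\Sym C\to R$ is then monadic.

Suppose instead that $V$ is pointed and that the initial point $\tau_0$ is terminal. All modules are then pointed. The right adjoint $-\circ\sigma\colon\Rig(R,V)\to\Mod(C,V)$ preserves terminal objects, so $\tau_0|_C=0$. Hence $\tau\sigma=\tilde w$ for a morphism $w\colon C\to(\Sym C)_+$ with $w_1\simeq\id$. By~\eqref{eq:leading}, $\tau_1\sigma$ is the projection $\Sym C\to C$. In the pointed case this projection is left adjoint in $\Mod$ to the inclusion. By Lemma~\ref{lem:monadic}(ii), $\tau_1\colon R\to C$ is a left adjoint morphism of modules. It is essentially surjective, so $C$ is a presheaf module and $R$ is operadic.
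\end{proof}

The following consequence applies in particular to presheaves on a PROP.

\begin{cor}
Let $V$ be $\Set$ or $\Spc$, and let $R$ be a rig whose underlying category is a presheaf category. Then $R$ is operadic if and only if the functor sending $S$ to the set of isomorphism classes in $\Rig(R,S)$ extends to the homotopy category of rigs and lax symmetric monoidal functors.
\end{cor}

\begin{proof}
Algebras for an operad are functorial in lax symmetric monoidal functors. Conversely, the right adjoint of a localisation is a lax symmetric monoidal section, so the existence of an extension makes $R$ projective.
\end{proof}

\begin{ex}
Over $\Set$, neither condition in Theorem~\ref{thm:presheaf} implies the other. The cartesian rig $\Set\times\Set$ is a presheaf category, but it has no initial point and so is not projective.

For the other direction, regard $\mathbb R$ as a poset, and let $C\subseteq[\mathbb R,\Set]$ be the image of the cocontinuous coreflection $X\mapsto(t\mapsto\colim_{s<t}X(s))$. It is dualizable and nonzero. An atomic object of $C$ would be atomic in $[\mathbb R,\Set]$, hence representable, and no representable lies in $C$. So $\Sym C$ is projective but not operadic.
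\end{ex}

\section{Linear bases}\label{sec:linear}

\subsection{A construction}

Let $V$ be pointed. For an algebra $\Lambda$ in $V$, write $\RMod(\Lambda)$ for the presheaf module of right $\Lambda$-modules. Morphisms $\RMod(\Lambda)\to N$ correspond to left $\Lambda$-modules in $N$, and $\RMod$ preserves tensor products \cite[Sections 4.8.4 and 4.8.5]{HA}. We put
\[
W=\coprod_{\mathbb N}\unit\in V,\qquad B=\End(W).
\]

\begin{prop}\label{prop:construction}
Let $D\subseteq\RMod(\Lambda)$ be a submodule whose inclusion is a left adjoint morphism. Suppose that $D\otimes\RMod(B)$ is a presheaf module and that $D$ is not. Then there is a projective rig which is a presheaf module and is not operadic.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:end} to $T=\Sym\RMod(\Lambda)$ and two objects: $\Lambda$ in degree one and $W$ in degree zero. We obtain $\ell\colon R'\to T$ and generators $a,b$ of $R'$, such that $\ell$ induces equivalences on hom-objects into $a$ and into $b$. In particular $\End(a)=\Lambda$, $\End(b)=B$ and $\Hom(a,b)=\Hom(b,a)=0$. The colouring of $R'$ given by Lemma~\ref{lem:colouring} is therefore $\RMod(\Lambda)\times\RMod(B)$.

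Let $R\subseteq R'$ be the subrig generated by $C=D\times\RMod(B)$. By Lemma~\ref{lem:monadic}(i), $C$ is a colouring of $R$. It is dualizable, so $R$ is projective. As $V$ is pointed, the projection $C\to D$ is an essentially surjective left adjoint morphism. So $C$ is not a presheaf module, and $R$ is not operadic by Proposition~\ref{prop:cotangent} and Theorem~\ref{thm:main}.

Choose arrows $\unit\to W\to\unit$ with composite the identity. The first lifts to $\unit\to b$. By~\ref{F:lift}, $\ell$ induces equivalences on spaces of left $\Lambda$-module maps into $a$. So the second arrow gives a $\Lambda$-linear retraction of $a\to a\otimes b$. It follows that every $y\in\RMod(\Lambda)$ is a retract of $y\otimes b$.

The multiplication $D\otimes\RMod(B)\to R$ is the restriction of $\sigma$ to a summand of $\Sym C\simeq\Sym D\otimes\Sym\RMod(B)$, so it preserves atomic objects. By the previous paragraph, the images of its atomic generators, together with $b$, generate $R$ as a rig.

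It remains to see that atomic objects of $R$ are closed under finite tensor products; compare \cite[Theorem B]{Zetto}. The unit $V\to R$ is a left adjoint morphism. The multiplication $\mu\colon R\otimes R\to R$ satisfies $\mu(\sigma\otimes\sigma)\simeq\sigma\Sym(\nabla)$, where the coproduct $\nabla\colon C\times C\to C$ is left adjoint to the diagonal. Since $\sigma\otimes\sigma$ is monadic, Lemma~\ref{lem:monadic}(ii) shows that $\mu$ is a left adjoint morphism. External products of atomic objects are atomic in $R\otimes R$, so this proves the claim.
\end{proof}

In both applications we view $D\otimes\RMod(B)$ as a submodule of $\RMod(\Lambda\otimes B)$. This is legitimate because tensoring preserves adjunctions with invertible unit.

\subsection{Commutative rings}

The algebra in the next proof is a polynomial version of one of Razak's stably projectionless $C^*$-algebras~\cite{Razak}. We use some elementary facts on the trace ideal $J$ of a projective module $Q$. If $Q$ is the image of an idempotent column-finite matrix, then $J$ is generated by the entries. One has $\Hom(Q,X)=0$ if and only if $XJ=0$. If two projective modules have the same trace ideal, then each is a summand of a sum of copies of the other.

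\begin{thm}\label{thm:ring}
Let $V$ be the ordinary category of modules over a nonzero commutative ring $k$. There is a projective rig which is a presheaf module and is not operadic.
\end{thm}

\begin{proof}
Let
\[
I_k=\{f\in M_2(k[t]) : f(0)=\diag(c,0)\text{ and }f(1)=\diag(c,c)\text{ for some }c\in k\},
\]
and let $\Lambda=k\oplus I_k$ be its unitalisation. Every finite idempotent matrix over $I_k$ is zero. Indeed, over each residue field of $k$ its rank is independent of $t$, while its rank at $t=1$ is twice its rank at $t=0$. So its entries are nilpotent, and it vanishes.

We now construct an infinite idempotent matrix, first over $\mathbb Z$. Let $U$ be free abelian of countably infinite rank, and split it into two summands of infinite rank, with projection $\pi$ onto the first. This gives $U\oplus U=U_1\oplus U_2\oplus U_3\oplus U_4$. For disjoint nonempty sums $X,Y$ of the $U_i$, choose an isomorphism $X\cong Y$. Let $\gamma_{X,Y}(t)$ act on $X\oplus Y$ by
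\[
\begin{pmatrix}1&t\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-t&1\end{pmatrix}
\begin{pmatrix}1&t\\0&1\end{pmatrix},
\]
and by the identity on the other summands. It is invertible in $M_2(\End(U)[t])$, is the identity at $t=0$, and exchanges $X$ and $Y$ at $t=1$. Conjugate the projection onto $U_1$ by $\gamma_{U_2,U_1\oplus U_3}(t)\,\gamma_{U_1,U_2}(t)$. The result is an idempotent $p_0$ with $p_0(0)=\diag(\pi,0)$ and $p_0(1)=\diag(\pi,\pi)$. Thus $p_0\in I_{\mathbb Z}\otimes\End(U)$. As a column-finite matrix over $I_{\mathbb Z}$, its entries span a finitely generated free abelian group $H$, and $p_0\in H\otimes\End(U)$.

Identify $W$ with $k\otimes U\otimes U$, and let $p\in\Lambda\otimes B$ be the image of $p_0\otimes\id_U$. A basis of the first factor $U$ splits $W$ into blocks isomorphic to $W$. Multiplying $p$ by the projections and inclusions of these blocks gives $\lambda\otimes1$ for each entry $\lambda$ of $p_0$. So $p$ and $H\otimes1$ generate the same ideal of $\Lambda\otimes B$.

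Let $Q=p(\Lambda\otimes W)$, a nonzero projective right $\Lambda$-module, and let $D$ be its closure under colimits. The coreflection $\rho$ onto $D$ inverts an arrow if and only if $\Hom(Q,-)$ does. Equivalently, the kernel and cokernel of the arrow are annihilated by the trace ideal of $Q$. The first description shows that such arrows are closed under cokernels, and the second that they are closed under sums. Hence $\rho$ inverts $\colim\rho X_i\to\colim X_i$ for every diagram, and is cocontinuous. It is $V$-linear because $k$ generates $V$ under colimits. So the inclusion of $D$ is a left adjoint morphism.

An atomic object $X$ of $D$ is therefore a finitely generated projective $\Lambda$-module. We have $X\otimes_\Lambda k=0$, since this holds for $Q$. So $X$ is the image of a finite idempotent matrix over $I_k$, and $X=0$. Thus $D$ is not a presheaf module.

Finally, $D\otimes\RMod(B)$ is generated by $Q\otimes B$, whose trace ideal is generated by $H\otimes1$. It is therefore also generated by the finitely generated projective module $p(\Lambda\otimes B)$. Proposition~\ref{prop:construction} applies.
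\end{proof}

\subsection{Ring spectra}

In the stable case we need a different example. It combines the mechanism of Keller's counterexample to the smashing conjecture~\cite{Keller} with a local ring of the kind that Dubrovin constructed from affine groups~\cite{Dubrovin}.

\begin{thm}\label{thm:spectra}
Let $V$ be the category of module spectra over a nonzero connective commutative ring spectrum $E$. There is a projective rig which is a presheaf module and is not operadic.
\end{thm}

\begin{proof}
Here the atomic objects of a module are its compact objects. Let $G$ be the group of increasing affine bijections of $\mathbb Q$, and write $t_v(x)=x+v$. Consider the monoid $M=\{g\in G:g(0)\geq0\}$ and its two-sided ideal
\[
M_+=\{g\in G:g(0)>0\}=\bigcup_{v>0}t_vM=\bigcup_{v>0}Mt_v.
\]
Put $\Lambda=E[M]$ and $I=E[M_+]$, and let $\Lambda/I$ be the cofibre of the bimodule map $I\to\Lambda$. As a module on either side,
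\begin{equation}\label{eq:telescope}
I\simeq\colim\big(\Lambda\xrightarrow{t_{1/2}}\Lambda\xrightarrow{t_{1/4}}\Lambda\xrightarrow{t_{1/8}}\cdots\big).
\end{equation}
Elements of $M_+$ act by null maps on $\Lambda/I$, so $I\otimes_\Lambda\Lambda/I$ and $\Lambda/I\otimes_\Lambda I$ vanish. Hence $-\otimes_\Lambda I$ is a coreflection in $\Mod$. Its image $D\subseteq\RMod(\Lambda)$ is generated by $I$, and consists of the modules $X$ with $X\otimes_\Lambda\Lambda/I=0$.

\smallskip
\emph{The module $D\otimes\RMod(B)$ is compactly generated.}
For $g\in M_+$ and $\beta\in\pi_0B$, the cofibre of left multiplication by $1-g\otimes\beta$ on $\Lambda\otimes B$ is compact and lies in $D\otimes\RMod(B)$. Let $X$ be a right $\Lambda\otimes B$-module which is right orthogonal to all shifts of these cofibres. We compute in the ring $\End_{\mathbb Z}(\pi_*X)^{\mathrm{op}}$. There the images of $M$ and $\pi_0B$ commute, and all the elements $1-g\beta$ are invertible.

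An equivalence $W\simeq W\oplus W$ gives elements $s_1,s_2,r_1,r_2$ of $\pi_0B$ with $r_is_j=\delta_{ij}$. For $v>0$, the elements $g(x)=(x+v)/3$ and $h(x)=3x+v$ of $M_+$ satisfy $gt_vh=t_v$. Put
\[
y=(1-hs_2)^{-1}s_1,\qquad z=r_1(1-gr_2)^{-1}.
\]
Then $y=s_1+hs_2y$ and $z=r_1+zgr_2$, so
\[
zt_vy=(r_1+zgr_2)\,t_v\,(s_1+hs_2y)=t_v+z(gt_vh)y=t_v+zt_vy.
\]
Thus $t_v$ acts by zero on $\pi_*X$. By~\eqref{eq:telescope} and the Milnor sequence, $\Hom(I\otimes B,X)=0$. Since $I\otimes B$ generates $D\otimes\RMod(B)$, the compact objects above generate it too.

\smallskip
\emph{The module $D$ is not compactly generated.}
Let $k$ be a residue field of $\pi_0E$. We have $G=\mathbb Q\rtimes\mathbb Q_{>0}^\times$ with $\mathbb Q_{>0}^\times$ free abelian. So $k[G]$ is a directed union of iterated skew Laurent extensions of the commutative domain $k[\mathbb Q]$, and is an Ore domain. The set $\Sigma=k[M]\setminus k[M_+]$ is multiplicatively closed, because $k[M]/k[M_+]=k[\mathbb Q_{>0}^\times]$ is a domain. Each nonzero element of $k[G]$ is uniquely $t_vs$ with $s\in\Sigma$, where $v$ is the least value of $g(0)$ on its support. It lies in $k[M]$ exactly when $v\geq0$.

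Let $0\neq x\in k[M]$ and $s\in\Sigma$. The Ore condition in $k[G]$ gives $t_vs'x=t_ws''s$ with $s',s''\in\Sigma$. Then $s'x=t_{w-v}s''s$ lies in $k[M]$, so $w\geq v$ and $t_{w-v}s''\in k[M]$. Thus $\Sigma$ is a left Ore set, and $L=\Sigma^{-1}k[M]$ is a domain containing $k[M]$. The complement of the proper left ideal $\mathfrak m=\Sigma^{-1}k[M_+]$ consists of units. So $L$ is local, with maximal ideal $\mathfrak m$.

By~\eqref{eq:telescope}, $I\otimes_\Lambda L/\mathfrak m=0$, so $-\otimes_\Lambda L/\mathfrak m$ vanishes on $D$. If $X$ is compact in $D$, then it is compact in $\RMod(\Lambda)$. Hence $X\otimes_\Lambda L$ is a perfect complex over a local ring with vanishing reduction, and is zero by Nakayama's lemma. On the other hand, $I\otimes_\Lambda L$ is a sequential colimit of injections $L\to L$, and is nonzero. So the compact objects do not generate $D$, and Proposition~\ref{prop:construction} applies.
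\end{proof}

\end{document}
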